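# Interchange symmetry and multicriticality of stacked quantum Ising systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the ground states of two identical quantum Ising systems, stacked and coupled by an Ashkin-Teller interaction of strength $w$. In two dimensions this model was recently argued to have an O(2)-symmetric bicritical point, where a first-order line between two phases with only one ordered subsystem ends. We prove that, in any dimension, the symmetry interchanging the subsystems cannot break spontaneously for $w\ge0$, nor in an explicit interval of negative $w$. In every pure phase the two magnetizations have the same modulus, and the first-order line does not exist. The same holds for a purely transverse coupling of any sign and strength. Equality of the magnetizations extends to any number of layers with an arbitrary weak symmetric coupling. We also show that a correlation inequality excludes XY criticality for $w\ge0$. The enlargement to O(2) therefore requires $w<0$, and at weak coupling it cannot occur at a bicritical point. Scaling theory then predicts a tetracritical point.

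## I. Introduction

A many-body system $\mathcal S$ in contact with a similar system $\mathcal E$ may lose its own critical behavior and share a new one with its environment. Stacked quantum Ising (SQI) systems are a simple setting for this problem. Rossini and Vicari [1] studied them with a coupling $w$ that preserves the parity of each layer, so that identical layers form a quantum Ashkin-Teller model [2]. Their work covers both chains and planes. For chains, boundary conformal field theory [3] and continuum formulas for the Ashkin-Teller spin correlations [4] have since become available. Here we address the two-dimensional (2D) problem.

Using renormalization-group (RG) arguments, Ref. [1] proposes that 2D SQI systems have a multicritical point in the three-dimensional XY universality class, for $w$ in an unspecified attraction domain. The point is described as bicritical. A first-order line leaves it along the line of equal transverse fields, separating a phase where only $\mathcal S$ is ordered from one where only $\mathcal E$ is ordered.

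The XY fixed point alone does not determine this topology. It is also compatible with a tetracritical point, next to which both layers are ordered. The choice depends on the sign of a dangerously irrelevant scaling field [5,6], which is a property of the lattice Hamiltonian. The evidence available on it is approximate or numerical, and concerns related models. Phases with one or two ordered layers both occur in the classical three-dimensional Ashkin-Teller model [7]. Schuler *et al.* [8] studied a transverse-field version numerically. They found XY or weakly first-order behavior depending on the sign of the four-spin coupling, and discussed the change of sign of the irrelevant field along the XY line.

The closest rigorous result is Pfister's classification of the translation-invariant states of classical abelian spin systems [9]. It requires ferromagnetic couplings and a differentiable free energy. Neither assumption is available here: the relevant coupling turns out to be negative, and differentiability is the very question raised by a first-order line.

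In this paper we exclude the bicritical scenario by a theorem on the lattice Hamiltonian. The starting idea is that of Vafa and Witten [10], namely that positive weights constrain the breaking of a discrete symmetry. To reach every pure phase with no regularity assumption, we show that positivity survives small local perturbations of either sign, when the imaginary-time step is kept finite. This also allows us to treat $w<0$.

The paper is organized as follows. Section II defines the model and its ground states. In Sec. III we state and prove the absence of interchange-symmetry breaking. In Sec. IV we determine the sign of $w$ required by XY criticality and discuss the 2D phase diagram. Section V contains our conclusions. The Appendix proves the positivity lemma used in Sec. III.

## II. Stacked quantum Ising systems

### A. The model

On a periodic $d$-dimensional cubic lattice of side $L$ we consider

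$$
\begin{aligned}
H=&-\sum_{\langle xy\rangle}\Big[\sigma^{(1)}_x\sigma^{(1)}_y+\tau^{(1)}_x\tau^{(1)}_y+w_1\,\sigma^{(1)}_x\sigma^{(1)}_y\tau^{(1)}_x\tau^{(1)}_y\Big]\\
&-\sum_x\Big[g\,\sigma^{(3)}_x+g_e\,\tau^{(3)}_x+w_3\,\sigma^{(3)}_x\tau^{(3)}_x\Big],
\end{aligned}\tag{1}
$$

with $g,g_e\ge0$. The Pauli matrices $\sigma$ and $\tau$ belong to $\mathcal S$ and $\mathcal E$, respectively. The model of Ref. [1] is $w_1=w_3=w$.

We call the eigenbasis of $\sigma^{(3)}$ and $\tau^{(3)}$ the standard basis. The Hamiltonian commutes with complex conjugation $K$ in this basis, and with the parities $Z_\sigma=\prod_x\sigma^{(3)}_x$ and $Z_\tau=\prod_x\tau^{(3)}_x$.

For $g=g_e$ it also commutes with the interchange $I$ of the two layers, and with $I'=IZ_\sigma Z_\tau$, which exchanges $\sigma^{(1)}$ with $-\tau^{(1)}$. A state with opposite magnetizations may break $I$ and preserve $I'$. We say that the interchange symmetry is broken when both are broken, as happens if only one layer is ordered.

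### B. Ground states and observables

A periodic ground state $\omega$ is a state of the infinite lattice that is invariant under $\ell\mathbb Z^d$, for some integer $\ell$, and minimizes the energy per site. The minimum $e_0$ equals the limit of the finite-size ground-state energy per site.

The extremal periodic ground states are called pure phases, and every periodic ground state is an average of them. Pure phases are ergodic [11]. This means that, if $\overline O$ is the average of the $\ell\mathbb Z^d$-translates of a local operator $O$ over a box, then

$$
\omega(\overline O_1\cdots\overline O_m)\to\omega(O_1)\cdots\omega(O_m)\tag{2}
$$

as the box grows.

At finite $L$, we write $\langle\cdot\rangle$ for the zero-temperature limit of the Gibbs state. We consider the magnetization $M_\sigma=\sum_x\sigma^{(1)}_x$ and the correlation $G_\sigma(x,y)=\langle\sigma^{(1)}_x\sigma^{(1)}_y\rangle$, their counterparts $M_\tau$ and $G_\tau$, and the polarization correlation

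$$
P(x,y)=\langle\sigma^{(1)}_x\tau^{(1)}_x\,\sigma^{(1)}_y\tau^{(1)}_y\rangle .\tag{3}
$$

## III. Ground states of equal subsystems

### A. Absence of interchange-symmetry breaking

Define

$$
v_0=\max\{1,\,2g+|w_3|\},\qquad w_0=\frac1{280\,d^2v_0}.\tag{4}
$$

**Theorem 1.** *Let $d\ge1$, $g=g_e$ and $w_1\ge-w_0$, with $w_3$ arbitrary. Then every pure phase is invariant under $I$ or under $I'$. Moreover:*

*(i) In every pure phase, $|\omega(\sigma^{(1)}_x)|=|\omega(\tau^{(1)}_x)|$.*

*(ii) In every periodic ground state, a local observable that is even under both parities has the same expectation value as its image under $I$.*

*(iii) The energy has no kink across the line of equal fields:*

$$
e_0(g+\delta,g-\delta)=e_0(g,g)+o(\delta).\tag{5}
$$

*(iv) For every $L\ge3$,*

$$
3\langle M_\sigma^2M_\tau^2\rangle\ge\langle M_\sigma^4\rangle.\tag{6}
$$

For the 2D model of Ref. [1], the theorem covers all $w\ge0$ at any $g$. It also covers $-10^{-4}\le w<0$ for $g\le4$, a range that contains the critical field $g\approx3.044$ of the decoupled layers [12]. We have not optimized the constant in Eq. (4).

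For a purely transverse coupling, $w_1=0$, there is no restriction at all. This family interpolates between decoupled Ising layers and a model with exact O(2) symmetry. The latter is the spin-1 XY model with single-ion anisotropy, obtained for $g\to\infty$ at fixed $g+w_3$.

### B. The clock basis

We use the standard rewriting of the Ashkin-Teller model as a $\mathbb Z_4$ clock model. Let

$$
U_x=\tfrac12\big[(1+i)\sigma^{(1)}_x+(1-i)\tau^{(1)}_x\big].\tag{7}
$$

This operator is unitary and satisfies

$$
U_x^2=\sigma^{(1)}_x\tau^{(1)}_x,\qquad U_xU_y^\dagger+U_x^\dagger U_y=\sigma^{(1)}_x\sigma^{(1)}_y+\tau^{(1)}_x\tau^{(1)}_y .
$$

The states $|n\rangle=U^n|{\uparrow\uparrow}\rangle$, with $n\in\mathbb Z_4$, form an orthonormal basis of each site. We call it the clock basis. For $g=g_e$,

$$
H=-\sum_{\langle xy\rangle}\big(U_xU_y^\dagger+U_x^\dagger U_y+w_1U_x^2U_y^2\big)+\sum_xv(n_x),\tag{8}
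$$

where $v(n)=-2g\cos(\pi n/2)-w_3(-1)^n$.

The states $|0\rangle=|{\uparrow\uparrow}\rangle$ and $|2\rangle=|{\downarrow\downarrow}\rangle$ are invariant under both $I$ and $K$. Each of these maps exchanges $|1\rangle$ and $|3\rangle$. Therefore *complex conjugation in the clock basis is $IK$*. The conserved charge $\sum_xn_x$ generates the symmetry

$$
\mathcal R=i^{\sum_xn_x}=IZ_\tau,\qquad \mathcal R I\mathcal R^{-1}=I'.\tag{9}
$$

The standard basis has the same structure, with $\mathbb Z_4$ replaced by $\mathbb Z_2\times\mathbb Z_2$. There $n_x$ records which spins are down, the conserved charge generates the two parities, and complex conjugation is $K$.

We treat the two bases together and denote the group by $\Gamma$. In both cases the site term is diagonal, with $|v|\le v_0$. The bond term transfers a charge $q\ne0$ between neighboring sites, with amplitude $J(q)$. This amplitude equals $1$ for two elements of $\Gamma$, and $w_1$ for the third.

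An operator has charge $q$ if it changes $\sum_xn_x$ by $q$, and it is neutral if $q=0$. Let $\mathcal C$ be the set of local operators that have a definite charge and nonnegative matrix elements in the chosen basis. This set is closed under products and translations.

### C. Positivity at a finite imaginary-time step

For $w_1<0$ the matrix $e^{-tH}$ has negative elements at small $t$. However, a direct double transfer, of weight $w_1t$, competes with two unit transfers, of total weight $t^2$. One may thus expect positivity to be restored for $t\gg|w_1|$. The following lemma shows that this happens uniformly in the volume, and is stable under perturbations.

**Lemma.** *Under the assumptions of Theorem 1, choose either basis and set $\varepsilon=1/(70\,d\,v_0)$. Let $W$ be a local, Hermitian, neutral operator that is real in this basis. For $L$ a large multiple of $\ell$, let*

$$
H_\lambda=H+\lambda\sum_{a}W_a,\tag{10}
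$$

*where $W_a$ are the translates of $W$ by $\ell\mathbb Z^d$. There is $\lambda_0>0$, independent of $L$, such that all matrix elements of $e^{-\varepsilon H_\lambda}$ are nonnegative for $|\lambda|\le\lambda_0$. For $\lambda=0$ this holds for every $L\ge3$.*

The proof is given in the Appendix. The threshold $\lambda_0$ depends on $W$, while $w_0$ does not.

### D. Proof of Theorem 1

Fix one of the two bases and a pure phase $\omega$.

*Neutral operators.* Let $O\in\mathcal C$ be neutral. Apply the Lemma with $W=(O+O^\dagger)/2$ and $\lambda=\lambda_0$. Since $e^{-\varepsilon H_\lambda}$ is symmetric with nonnegative elements, $H_\lambda$ has a ground state $\psi$ with nonnegative components. The elements of $W$ are also nonnegative, so

$$
\langle\psi|H_\lambda|\psi\rangle\ge\langle\psi|H|\psi\rangle .
$$

In the infinite-volume limit, the ground-state energy per site of $H_\lambda$ is thus at least $e_0$. Using $\omega$ as a trial state shows that it is at most $e_0+\lambda\,\ell^{-d}\,\mathrm{Re}\,\omega(O)$. Hence

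$$
\mathrm{Re}\,\omega(O)\ge0\qquad\text{for every neutral }O\in\mathcal C.\tag{11}
$$

*Products.* Let $O_1,\dots,O_m\in\mathcal C$ have total charge zero, and set $z=\prod_i\omega(O_i)$. The product $\overline O_1\cdots\overline O_m$ is a neutral element of $\mathcal C$, so Eqs. (2) and (11) give $\mathrm{Re}\,z\ge0$. Repeating the list $j$ times gives $\mathrm{Re}\,z^j\ge0$ for all $j\ge1$. A complex number with this property is real and nonnegative. Therefore

$$
\prod_i\omega(O_i)\ge0\qquad\text{whenever the total charge vanishes.}\tag{12}
$$

*Locking of the phases.* Consider finite lists of operators in $\mathcal C$ with nonzero expectation values. Their total charges form a subgroup $\Gamma_0$ of $\Gamma$. To each list we associate the phase $u$ of the product of its expectation values.

This phase depends only on the total charge. Indeed, suppose that two lists have the same charge $q$, and phases $u$ and $u'$. Since $4q=0$, appending three copies of the first list to either of them gives a neutral list. Equation (12) then yields $u^4=1=u'u^3$, so that $u=u'$.

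It follows that $u(q)$ is a character of $\Gamma_0$, and it extends to a character $\chi$ of $\Gamma$. Conjugation by the symmetry $\chi(\sum_xn_x)$ multiplies each operator of charge $q$ by $\chi(q)$. Acting on $\omega$ with this symmetry or its inverse, we obtain a pure phase $\omega'$ such that

$$
\omega'(O)\ge0\qquad\text{for all }O\in\mathcal C.\tag{13}
$$

Every real local matrix is a real combination of matrix units, and these belong to $\mathcal C$. Thus $\omega'$ is real on real matrices. In other words, it is invariant under complex conjugation in the chosen basis.

*Interchange symmetry.* In the standard basis, $\omega'$ differs from $\omega$ by parities, which commute with $K$. Hence every pure phase is invariant under $K$.

In the clock basis, $\omega'$ differs from $\omega$ by a power of $\mathcal R$ and is invariant under $IK$. Being a pure phase, it is also invariant under $K$, and therefore under $I$. By Eq. (9), $\omega$ is invariant under $I$ or $I'$.

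*Statements (i)–(iv).* Statement (i) follows at once. Statement (ii) follows by averaging over pure phases, because $I$ and $I'$ act identically on parity-even observables.

To prove (iii), let $T=\sigma^{(3)}_0-\tau^{(3)}_0$, and let $\omega_\delta$ be a translation-invariant ground state at fields $(g+\delta,g-\delta)$. The variational principle and (ii) give

$$
-\delta\,\omega_\delta(T)\le e_0(g+\delta,g-\delta)-e_0(g,g)\le0 .
$$

Every limit point of $\omega_\delta$ for $\delta\to0$ is a translation-invariant ground state at $\delta=0$. By (ii), $\omega_\delta(T)\to0$, which proves Eq. (5).

Finally, taking the zero-temperature limit along multiples of $\varepsilon$, the Lemma gives $\langle(\sum_xU_x)^4\rangle\ge0$. By Eq. (7), the real part of this quantity is

$$
\tfrac14\langle6M_\sigma^2M_\tau^2-M_\sigma^4-M_\tau^4\rangle .
$$

Since $\langle M_\sigma^4\rangle=\langle M_\tau^4\rangle$, we obtain Eq. (6). ∎

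### E. General couplings and larger environments

At weak coupling, neither the form of the interaction nor the number of layers matters.

**Corollary.** *Consider $N\ge2$ identical quantum Ising layers coupled by $w\sum_xY_x$, where $Y_x$ are the translates of a local Hermitian operator $Y$. Assume that $Y$ commutes with $K$, with the parity of each layer, and with all permutations of the layers. There is $w_*>0$, depending on $Y,N,d,g$, such that for $|w|<w_*$ the $N$ magnetizations have the same modulus in every pure phase.*

*Proof.* Use the clock basis for any two layers and the standard basis for the others, so that $\Gamma=\mathbb Z_4\times\mathbb Z_2^{N-2}$. The symmetries of $Y$ make it neutral and real in this basis.

We include the operators $wY_x$ among the perturbations in Eq. (10). The Appendix applies with $r=1$ and $v_0=\max\{1,Ng\}$, and with $2+|w_1|$ replaced by $N$ in the constant $C$. Its criterion (A8) holds strictly at $w=\lambda=0$. It therefore holds strictly for $|w|<w_*$, and continues to hold when any further $W$ is added with sufficiently small $\lambda$.

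The argument leading to Eq. (13) is unchanged and gives $\omega'(U_x)\ge0$. By Eq. (7), the two chosen layers have equal magnetizations in $\omega'$. Their magnetizations in $\omega$ thus have equal moduli. ∎

## IV. Two-dimensional stacked quantum Ising systems

### A. The sign of the intercoupling

Two further inequalities constrain the transition out of the disordered phase.

**Theorem 2.** *For any $d$, $L$ and $g,g_e\ge0$,*

$$
P(x,y)\ge G_\sigma(x,y)\,G_\tau(x,y)\qquad\text{if }w_1,w_3\ge0,\tag{14}
$$

$$
|P(x,y)|\le G_\sigma(x,y)\qquad\text{if }|w_1|\le1,\ |w_3|\le g_e.\tag{15}
$$

*Proof.* Equation (14) is an application of the quantum Griffiths-Ginibre inequality, Theorem 1 of Ref. [13]. That theorem concerns spin-1/2 systems in which $-H$ is a combination, with nonnegative coefficients, of products of first Pauli components and products of third Pauli components. It states that any two products of first components are positively correlated at every temperature. We apply it to $\sigma^{(1)}_x\sigma^{(1)}_y$ and $\tau^{(1)}_x\tau^{(1)}_y$.

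For Eq. (15), we work in the eigenbasis of $\sigma^{(3)}$ and $\tau^{(1)}$. The off-diagonal terms of $-H$ are

$$
\sigma^{(1)}_x\sigma^{(1)}_y\big(1+w_1\tau^{(1)}_x\tau^{(1)}_y\big),\qquad\tau^{(3)}_x\big(g_e+w_3\sigma^{(3)}_x\big).
$$

Their elements are nonnegative, and hence so are those of $e^{-\beta H}$. The operators $\sigma^{(1)}_x\sigma^{(1)}_y(1\pm\tau^{(1)}_x\tau^{(1)}_y)$ also have nonnegative elements. Therefore $G_\sigma\pm P\ge0$. ∎

Equation (15) shows that, at weak coupling, the polarization cannot develop long-range order unless the individual layers do.

Equation (14) rules out XY criticality in $d=2$. At an XY multicritical point, $\sigma^{(1)}$ and $\tau^{(1)}$ are the two components of the order parameter. Their product is a component of the spin-2 operator, whose RG exponent we denote by $y_1$, as in Ref. [1]. At large distance $s$ one would have

$$
G_\sigma G_\tau\sim s^{-2(1+\eta)},\qquad P\sim s^{-2(3-y_1)}.
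$$

Equation (14) then requires

$$
y_1\ge2-\eta.\tag{16}
$$

The XY values are $y_1=1.76370(12)$ [14] and $2-\eta=1.96184(2)$ [15], and they violate this bound. *The model of Ref. [1] thus has no XY multicritical point for any $w\ge0$.*

This agrees with the RG expectation that the unstable decoupled Ising fixed point flows to the XY one only for repulsive coupling [5], and with the numerical results of Ref. [8] for a related model.

### B. Nature of the multicritical point

A bicritical point at $g=g_e$ requires a segment of that line on which two kinds of pure phases coexist, one with only $\mathcal S$ ordered and one with only $\mathcal E$ ordered. It also requires a jump of $\sigma^{(3)}-\tau^{(3)}$ across the segment. Theorem 1 excludes both features, with no assumption on the universality class. In its range of validity, every magnetized pure phase on the line $g=g_e$ has both layers ordered.

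Statement (ii) also constrains the neighborhood of the line. In translation-invariant ground states, the two-point functions of $\mathcal S$ and $\mathcal E$ approach each other at every fixed distance as $g_e\to g$. If $\mathcal S$ keeps a finite magnetization in this limit, the correlations of $\mathcal E$ cannot remain uniformly short-ranged.

The rest of this subsection uses scaling theory and is not part of the proofs. Assume that the XY fixed point is reached for $w<0$. Let $u_1\propto g-g_e$ and $u_2$ be the relevant scaling fields, with exponents $y_1$ and $y_2=1.48872(5)$ [15]. Let $u_4$ be the spin-4 field, with exponent $y_4=-0.11203(34)$ [14].

On the ordered side, the energy density depends on the direction $\theta$ of the order parameter as

$$
-c_1u_1\,\xi^{\,y_1-3}\cos2\theta+c_4u_4\,\xi^{\,y_4-3}\cos4\theta,\qquad \xi\sim|u_2|^{-1/y_2}.\tag{17}
$$

Here $\theta=0$ corresponds to order in $\mathcal S$ alone, and $c_1,c_4>0$. If $u_4<0$, the minima at $u_1=0$ lie on the axes and the point is bicritical. Theorem 1 forbids this sign.

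Unless $u_4$ vanishes accidentally, the point is therefore tetracritical. The proposed first-order line is replaced by a phase with both layers ordered, bounded by two further Ising lines. Balancing the two terms of Eq. (17), as done by Bruce and Aharony [6], locates these lines at

$$
|g-g_e|\sim|u_2|^{\psi},\qquad\psi=\frac{y_1-y_4}{y_2}=1.2600(3).\tag{18}
$$

Equation (6) provides a finite-size signature. It becomes an equality for an O(2)-invariant distribution of $(M_\sigma,M_\tau)$. At the multicritical point, the ratio $3\langle M_\sigma^2M_\tau^2\rangle/\langle M_\sigma^4\rangle$ should therefore approach 1 from above, with corrections of order $L^{y_4}$.

## V. Conclusions

We have proved that two identical stacked quantum Ising systems do not break their interchange symmetry in any periodic ground state, provided that the longitudinal intercoupling exceeds a negative threshold. The result holds in every dimension, for any transverse intercoupling, and at critical points as well as away from them. For any number of layers, every sufficiently weak symmetric coupling gives magnetizations of equal modulus.

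For the 2D model of Ref. [1], this sharpens the multicritical scenario and corrects its topology. For $w\ge0$ there is neither an XY point nor a first-order line along $g=g_e$. For weak negative $w$, the O(2) enlargement and its exponents remain possible, but the first-order line is again absent and the point cannot be bicritical.

Three questions remain open:

1. We have not proved that the XY fixed point is reached for $w<0$.
2. The positive width of the phase with both layers ordered, Eq. (18), rests on scaling theory.
3. Theorem 1 does not cover $w_1<-w_0$.

Our value of $w_0$ is presumably far from optimal. Some restriction is nevertheless expected, because phases with a single ordered layer are found at strong negative four-spin coupling in related models [7,8].

## Appendix: Proof of the Lemma

We first pass to bond variables, in which the Ising interaction acts as a transverse field. We then use a polymer expansion, with a ratio induction of the type introduced by Gruber and Kunz and by Dobrushin [16].

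### 1. Bond variables

Fix an initial configuration $n$ and orient every bond $b$. To a current configuration $k=(k_b)$, with $k_b\in\Gamma$, associate

$$
n_x(k)=n_x+\sum_{b\text{ leaving }x}k_b-\sum_{b\text{ entering }x}k_b ,
$$

and define the linear map $\Pi|k\rangle=|n(k)\rangle$. Each term $h$ of $H_\lambda$ has a lift $\tilde h$ such that $h\Pi=\Pi\tilde h$.

- A bond term lifts to $-\mathcal L_b$. This acts on $k_b$ alone, with elements $J(k_b'-k_b)$ and $J(0)=0$.
- A site term lifts to the diagonal matrix $V_x=v(n_x(k))$. It depends on the $2d$ bonds at $x$.
- Let $W_a$ be supported in a cube $Q$. For any two configurations $m,m'$ on $Q$ with equal total charge, choose a current $c(m',m)$ inside $Q$ that changes $m$ into $m'$. Such a current exists because $Q$ is connected. With $m$ the restriction of $n(k)$ to $Q$, set

$$
\tilde W_a|k\rangle=\sum_{m'}\langle m'|W_a|m\rangle\,|k+c(m',m)\rangle .
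$$

The operator $\tilde W_a$ involves only the bonds touching $Q$. Its maximal absolute column sum is at most that of $W$, which we denote by $\|W\|_1$.

Let $\tilde H$ be the sum of the lifts. Then

$$
\langle n'|e^{-\varepsilon H_\lambda}|n\rangle=\sum_{k:\,n(k)=n'}\langle k|e^{-\varepsilon\tilde H}|0\rangle .\tag{A1}
$$

It suffices to show that every term on the right is positive. From now on $k$ is fixed, and all bounds are independent of $k$, $n$ and $L$.

### 2. A single bond

For both groups, $\mathcal L$ is the adjacency matrix of a square with weight $1$ on the sides and $w_1$ on the diagonals. Its eigenvalues are $w_1\pm2$ and $-w_1$, the last one twice. In $\mathbb Z_4$ notation, the kernel $p(q)=\langle q|e^{\varepsilon\mathcal L}|0\rangle$ is

$$
\begin{aligned}
p(0)&=\tfrac12\big(e^{\varepsilon w_1}\cosh2\varepsilon+e^{-\varepsilon w_1}\big),\\
p(\pm1)&=\tfrac12e^{\varepsilon w_1}\sinh2\varepsilon,\\
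p(2)&=\tfrac12\big(e^{\varepsilon w_1}\cosh2\varepsilon-e^{-\varepsilon w_1}\big).
\end{aligned}\tag{A2}
$$

Let $p_+$ be the same kernel with $w_1$ replaced by $|w_1|$, and let $r=\max_qp_+(q)/p(q)$.

For $w_1\ge0$, we have $p>0$ and $r=1$.

For $-w_0\le w_1<0$, set $t=\tanh(\varepsilon|w_1|)/\tanh^2\varepsilon$. Since $w_0=\varepsilon/(4d)$ and $\varepsilon\le1/70$, we have $t\le1.001/(4d)$. Equation (A2) then gives $p>0$. The largest ratio occurs at $q=2$, where $r=(1+t)/(1-t)$. Using $\ln r\le2t/(1-t^2)$, we find $2d\ln r<1.07$.

In both cases, therefore,

$$
p>0,\qquad 1\le r^{2d}<3.\tag{A3}
$$

### 3. Polymer expansion

We label the terms $V_x$ and $\lambda\tilde W_a$ by a common index $\alpha$, and denote by $X_\alpha$ the set of bonds that each involves. For a set $A$ of terms, let $X_A=\bigcup_{\alpha\in A}X_\alpha$.

Expand $\langle k|e^{-\varepsilon\tilde H}|0\rangle/\prod_bp(k_b)$ in a Dyson series around $-\sum_b\mathcal L_b$. Let $z(A)$ collect the contributions in which every $\alpha\in A$ occurs at least once and no other term occurs. Then

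$$
\frac{\langle k|e^{-\varepsilon\tilde H}|0\rangle}{\prod_bp(k_b)}=\sum_Az(A),\qquad z(\emptyset)=1.\tag{A4}
$$

All $z(A)$ are real. Call two terms adjacent if they share a bond. Operators on disjoint sets of bonds form tensor products, so $z(A)$ factorizes over the connected components of $A$.

We claim that

$$
|z(A)|\le\prod_{\alpha\in A}\varphi_\alpha\,r^{|X_\alpha|},\tag{A5}
$$

where

$$
\varphi_x=e^{\varepsilon v_0}-1,\qquad
\varphi_a=\big(e^{\varepsilon|\lambda|\,\|W\|_1}-1\big)\,C^{|X_a|},\qquad
C=\frac{e^{\varepsilon(2+|w_1|)}}{\min_qp(q)}\ge1 .
$$

To prove it, note first that the bonds outside $X_A$ cancel against the normalization. On the remaining bonds we bound the series element by element. We replace $w_1$ by $|w_1|$, each $V_x$ by $v_0$ times the identity, and the elements of $\lambda\tilde W_a$ by their absolute values.

After this replacement, each bond that is not involved in any $\tilde W_a$ of $A$ evolves independently. It contributes $p_+(k_b)/p(k_b)\le r$.

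On the other bonds we bound the matrix element by the maximal column sum, which is submultiplicative. This gives at most $C$ per bond, including the normalization, and $|\lambda|\,\|W\|_1$ per insertion of $\lambda\tilde W_a$.

These bounds do not depend on the insertion times. Integrating over the times, and summing over the numbers of insertions, each at least one, yields Eq. (A5).

### 4. Positivity of the expansion

Set

$$
\rho=\Big(1+\frac1{8d}\Big)^2,\qquad y_\alpha=\varphi_\alpha\,(r\rho)^{|X_\alpha|}.\tag{A6}
$$

We have $\varphi_x=e^{1/(70d)}-1<1/(69d)$ and $\rho^{4d-1}<e$. Together with Eq. (A3), these give

$$
y_x\,\rho^{|X_x|-1}=\varphi_x\,r^{2d}\rho^{4d-1}<\frac{3e}{69\,d}<\frac1{8d}.\tag{A7}
$$

Each bond belongs to two sets $X_x$. Hence, for $\lambda=0$ and every bond $b$,

$$
\prod_{\alpha:\,b\in X_\alpha}\big(1+y_\alpha\,\rho^{|X_\alpha|-1}\big)<\rho .\tag{A8}
$$

Each bond also belongs to a bounded number of sets $X_a$, which have bounded size, and $\varphi_a\to0$ as $\lambda\to0$. Thus Eq. (A8) remains valid for $|\lambda|\le\lambda_0$, with $\lambda_0>0$ independent of $L$.

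We next show that

$$
S_b\equiv\sum_{\gamma\text{ connected}:\ b\in X_\gamma}\ \prod_{\alpha\in\gamma}y_\alpha\le\rho-1.\tag{A9}
$$

We use induction on the number of available terms. Condition (A8) is preserved when terms are removed. If no term involves $b$, then $S_b=0$.

Otherwise, each $\gamma$ in the sum contains a nonempty set $F$ of terms that involve $b$. The rest of $\gamma$ splits into connected components made of terms that do not involve $b$. Each component involves some bond $b'\in X_\alpha\setminus\{b\}$, with $\alpha\in F$. Distinct components can be assigned to distinct pairs $(\alpha,b')$, because they share no bond.

By the induction hypothesis, the sum over the possibly empty component assigned to one pair is at most $\rho$. Therefore

$$
1+S_b\le\sum_F\prod_{\alpha\in F}y_\alpha\,\rho^{|X_\alpha|-1},
$$

where the sum now includes the empty set $F$. The right side equals the product in Eq. (A8), which proves Eq. (A9).

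Finally, for a set $B$ of bonds let $\Xi(B)=\sum_{A:\,X_A\subseteq B}z(A)$, so that $\Xi(\emptyset)=1$. For $b\in B$, isolating the component that involves $b$ gives

$$
\Xi(B)=\Xi(B\setminus\{b\})+\sum_{\substack{\gamma\text{ connected}\\ b\in X_\gamma\subseteq B}}z(\gamma)\,\Xi(B\setminus X_\gamma).\tag{A10}
$$

We prove by induction on $|B|$ that

$$
\Xi(B)\ge\rho^{-1}\,\Xi(B\setminus\{b\})>0\qquad\text{for all }b\in B.
$$

Applying the induction hypothesis one bond at a time gives

$$
0<\Xi(B\setminus X_\gamma)\le\rho^{|X_\gamma|-1}\,\Xi(B\setminus\{b\}).
$$

By Eqs. (A5), (A6) and (A9), the modulus of the sum in Eq. (A10) is then at most $\rho^{-1}(\rho-1)\,\Xi(B\setminus\{b\})$. This closes the induction.

Taking $B$ to be the set of all bonds shows that the quantity in Eq. (A4) is positive. Since $p>0$, Eq. (A1) proves the Lemma. ∎
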